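\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pa}{\partial}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Extreme Amplitudes of Line Solitons and Kink Solitons in the Modified Kadomtsev-Petviashvili-(II) Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact range of the non-singular Wronskian solitons of the modified Kadomtsev-Petviashvili-(II) equation, for any number of line solitons and kinks. The supremum over the phases is the highest kink level plus an explicit term depending only on the outermost solitons above that level. The infimum is given by the mirror formula. For line solitons on zero background, the square root of the wave height never exceeds the sum of the square roots of the asymptotic amplitudes. We also prove sharp pointwise bounds for the slope, and give a rank criterion for a solution with fixed phases to approach the largest possible amplitude. In particular, the known value at the centre of the O-type soliton is its global maximum.

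Keywords: $\tau$-function, Non-negative Flag, Kink Soliton, Maximal Amplitude, Resonance
\end{abstract}

\section{Introduction}

The totally non-negative Grassmannian gives a detailed description of the resonant webs of the KP-(II) equation \cite{bc,ck,ko,kw}. One reason for the interest in these webs is that resonance produces high waves, four times the incident height in the case found by Miles \cite{mi}. Biondini, Maruno, Oikawa and Tsuji \cite{bm} studied the heights of KP-(II) two-solitons and stated a general upper bound in terms of the extreme wave parameters.

For the modified equation, MKP-(II), the solution is built from a quotient of two $\tau$-functions, and kinks appear together with line solitons. Chang \cite{c1} constructed such solutions from the non-negative Grassmannian. He computed and estimated the value at the centre of the O-type and P-type two-solitons, and later described the soliton graphs \cite{c2}. Han, Huang, Li and Zhang \cite{hh} treat a periodic background, giving a sufficient condition for regularity and the patterns of bright solitons, dark solitons and kinks. Sharp amplitude bounds are known for finite-gap solutions of the modified KdV equation \cite{wr}, which do not depend on $y$. To our knowledge, no exact result on the height of MKP-(II) interactions goes beyond the two-soliton values of \cite{c1}. Here we find the extreme values for all non-singular Wronskian solitons with distinct real parameters.

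The MKP-(II) equation \cite{kn,jm,kd} reads
\begin{equation}\label{mkp}
-4u_t+u_{xxx}-6u^2u_x+6u_x\pa_x^{-1}u_y+3\pa_x^{-1}u_{yy}=0 .
\end{equation}
With $\varphi=\ln|F/G|$, $u=\varphi_x$ and $\pa_x^{-1}u_y=\varphi_y$, it follows from the Hirota equations
\begin{equation}\label{hir}
(D_y-D_x^2)F\circ G=0,\qquad (-4D_t+D_x^3+3D_xD_y)F\circ G=0 .
\end{equation}
Fix real parameters $k_1<\dots<k_M$ and real phases $\xi_1,\dots,\xi_M$, and put
\[
E_j=e^{\theta_j},\qquad \theta_j=k_jx+k_j^2y+k_j^3t+\xi_j .
\]
For a real $N\times M$ matrix $A=(a_{ij})$ of rank $N$, let $f_i=\sum_j a_{ij}E_j$. The Binet-Cauchy formula gives
\begin{equation}\label{tau}
\tau_A=\Wr(f_1,\dots,f_N)=\sum_J\Delta_J(A)E_J,\qquad
E_J=\prod_{i<j\in J}(k_j-k_i)\prod_{j\in J}E_j ,
\end{equation}
where $\Delta_J(A)$ are the maximal minors. We call $J$ a \emph{basis} of $A$ if $\Delta_J(A)\ne0$. Let $B$ be a matrix of rank $N+1$ obtained by adding one row to $A$. The Darboux transformation \cite{ms} shows that $F=\tau_B$, $G=\tau_A$ solve (\ref{hir}), so that
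\begin{equation}\label{sol}
u=\pa_x\ln|\tau_B/\tau_A|
\end{equation}
solves (\ref{mkp}). Only the row spaces of $A$ and $B$ matter. The pair $(A,B)$ is a \emph{non-negative flag} if the maximal minors of $A$ have one sign and those of $B$ have one sign. We then take both signs positive. The case $N=0$, $\tau_A=1$, is allowed.

The solitons of \cite{c1,c2} are
\begin{equation}\label{fam}
u=\pa_x\ln\frac{\Wr(f_1',\dots,f_N')}{\Wr(f_1,\dots,f_N)},\qquad
\Delta_J(A)\ge0,\quad 0\le k_1<\dots<k_M ,
\end{equation}
where the numerator is assumed not to vanish identically. They are of the form (\ref{sol}), because the numerator equals $\Wr(1,f_1,\dots,f_N)$. If $k_1=0$, the added row is the unit vector $e_1$. If $k_1>0$, we first adjoin the parameter $0$ and a zero column of $A$.

Our main result is Theorem \ref{main}. It gives the supremum and the infimum of (\ref{sol}) over the phases in closed form, for every non-negative flag, with all cases of equality.

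Section 2 treats the basic solutions and a Herglotz function attached to $\tau_A$. Section 3 proves the main theorem. Section 4 derives the amplification law, the slope estimates and the criterion for fixed phases. Section 5 applies these results to the X-shape solitons, and Section 6 contains some remarks.

\section{Basic Solutions}

This section collects the facts on which the estimates rest. We start from the two simplest waves. The $[i,j]$-kink $u=\pa_x\ln(E_i+E_j)$ joins the levels $k_i$ and $k_j$. The $[i,j]$-line soliton is (\ref{fam}) with $f_1=E_i+E_j$ and $0<k_i<k_j$. Its amplitude is \cite{c1}
\[
A_{[i,j]}=(\sqrt{k_j}-\sqrt{k_i})^2 .
\]

Write $V_A=\pa_x^2\ln|\tau_A|$. The first equation in (\ref{hir}) gives the Miura relations
\begin{equation}\label{miura}
2V_A=\varphi_y-u_x-u^2,\qquad 2V_B=\varphi_y+u_x-u^2,\qquad u_x=V_B-V_A .
\end{equation}
They reduce the regularity question to the KP-(II) one, for which see \cite[Proposition 4.1]{ko}.

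\begin{proposition}\label{reg}
The solution (\ref{sol}) is smooth on $\R^3$ for all phases if and only if $(A,B)$ is a non-negative flag.
\end{proposition}

\begin{proof}
Sufficiency is clear from (\ref{tau}). Suppose $u$ is smooth, and fix $y,t$. The function $\varphi_y$ is meromorphic in $x$, and its derivative $u_y$ has no real pole. So $\varphi_y$ has no real pole, and by (\ref{miura}) neither have $V_A$ and $V_B$. Hence $\tau_A$ and $\tau_B$ do not vanish. Any term of (\ref{tau}) can be made dominant at the origin by a choice of the phases. Two minors of opposite signs would therefore give a zero for some intermediate phases.
\end{proof}

From now on $(A,B)$ is a non-negative flag.

\subsection{Kink levels and outer intervals}

Let $C$ be the $(N+1)\times(M+1)$ matrix with
\[
\Delta_{J\cup\{M+1\}}(C)=\Delta_J(A),\qquad \Delta_I(C)=\Delta_I(B)\quad(M+1\notin I).
\]
It is obtained by writing the added row of $B$ last and appending the column $(0,\dots,0,1)^T$. This device is standard for flags of consecutive ranks \cite{be}.

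Say that $i\sim j$ if $i=j$, or if $I\cup\{i\}$ and $I\cup\{j\}$ are both bases of $C$ for some $I$. This is an equivalence relation, and its classes are the \emph{components}. After row operations and a permutation of the columns, $C$ is block diagonal with one block for each component \cite[Chapter 4]{ox}.

The components do not cross \cite{ar}. Indeed, suppose $a<b<c<d$, with $a\sim c$ and $b\sim d$ in different components. For a suitable $I$, the Pl\"ucker relation
$\Delta_{Iac}\Delta_{Ibd}=\Delta_{Iab}\Delta_{Icd}+\Delta_{Iad}\Delta_{Ibc}$
would have a zero left side and a positive right side.

Let $K\cup\{M+1\}$ be the component of $M+1$. Thus $j\in K$ exactly when some basis $J$ of $A$ extends to the basis $J\cup\{j\}$ of $B$, and $K$ is not empty. Where these two terms dominate, $u\approx k_j$. So the $k_j$ with $j\in K$ are the possible \emph{kink levels}. Put
\[
\kappa_-=\min_{j\in K}k_j,\qquad \kappa_+=k_q=\max_{j\in K}k_j .
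\]
The other components are also components of $A$. Since components do not cross, each of them lies entirely below $\kappa_-$, entirely between $\kappa_-$ and $\kappa_+$, or entirely above $\kappa_+$.

To a component with at least two elements, with first index $a$ and last index $b$, attach the interval $[k_a,k_b]$. Among the intervals above $\kappa_+$, those that are maximal under inclusion are disjoint. We call them the \emph{upper intervals}:
\begin{equation}\label{ints}
\kappa_+<\alpha_1<\beta_1<\dots<\alpha_n<\beta_n,\qquad n\ge0 .
\end{equation}
The \emph{lower intervals} are defined in the same way below $\kappa_-$.

For the family (\ref{fam}) we have $\kappa_-=0$, and there are no lower intervals. If $k_1>0$, then also $\kappa_+=0$. If $k_1=0$, then $K$ is the component of the first column of $A$.

\subsection{The wave function}

Let $L$ be the set of indices that belong to every basis of $A$. They also belong to every basis of $B$. Write $\av{X}=\tau_A^{-1}\sum_J\Delta_J(A)E_JX_J$ for the average over the bases of $A$, and define
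\begin{equation}\label{PU}
\pi_J(\lambda)=\prod_{j\in J\setminus L}(\lambda-k_j),\qquad
P(\lambda)=\av{\pi(\lambda)},\qquad
U(\lambda)=\lambda+\frac{P_x(\lambda)}{P(\lambda)} .
\end{equation}
Thus $U$ is the logarithmic $x$-derivative of the wave function $\Wr(f_1,\dots,f_N,e^{\lambda x})/\tau_A$.

The parameters $k_j$ divide the real line into $M+1$ open \emph{gaps}. A gap is a \emph{cut} of $A$ if all bases of $A$ have the same number of parameters to its right. A \emph{cut point} is a point in the closure of a cut.

\begin{lemma}\label{herg}
At every point $(x,y,t)$ the following statements hold.
\begin{enumerate}
\item[(i)] $P$ has $N-|L|$ simple real zeros $z_l$, and
\begin{equation}\label{rep}
U(\lambda)=\lambda+\sum_l\frac{\rho_l}{z_l-\lambda},\qquad \rho_l>0,\qquad \sum_l\rho_l=V_A .
\end{equation}
\item[(ii)] No $z_l$ is a cut point. If $a<b$ are cut points, then $U(a)\le U(b)$. Equality holds exactly when $\pi_J(a)\pi_J(b)=0$ for every basis $J$.
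\item[(iii)] Let $\lambda$ lie in the closure of a gap that is a cut of both $A$ and $B$. Then $U(\lambda)\ge u$ if the bases of $A$ and $B$ have equally many parameters to the right of the gap, and $U(\lambda)\le u$ if those of $B$ have one more. Equality holds exactly when $\lambda=k_j$ for some $j\notin L$ that belongs to every basis of $B$.
\end{enumerate}
\end{lemma}

The reality of the zeros of $P$ is known \cite{ma,ag}. The use of a Herglotz function to bound a solution goes back to the theory of reflectionless potentials \cite{mar}.

\begin{proof}
Write $f=(f_1,\dots,f_N)$. We use the Jacobi identity
\begin{equation}\label{jac}
\Wr(f)\Wr(f,g,h)=\Wr\big(\Wr(f,g),\Wr(f,h)\big).
\end{equation}
Take $g=e^{ax}$ and $h=e^{bx}$, expand as in (\ref{tau}), and cancel the constant factors that come from $L$. This gives the polynomial identity
\begin{equation}\label{two}
(b-a)\av{\pi(a)\pi(b)}=(b-a)P(a)P(b)+P(a)P_x(b)-P_x(a)P(b).
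\end{equation}
By the definition of $L$, for every complex $\lambda$ some $\pi_J(\lambda)$ is non-zero.

(i) If $P(z)=0$ with $z$ not real, then $a=z$, $b=\bar z$ gives $\av{|\pi(z)|^2}=0$, which is impossible. For a real zero $z$, put $a=z$, divide by $b-z$ and let $b\to z$. We get
\[
-P_x(z)P'(z)=\av{\pi(z)^2}>0,
\]
where the prime denotes $\pa_\lambda$. So $z$ is simple and $P_x/P$ has a negative residue there. Since $P$ is monic, $\deg P_x<\deg P$, and the expansion follows. Up to an additive constant, the second coefficient of $P$ is $-\pa_x\ln\tau_A$. This gives $\sum\rho_l=V_A$.

(ii) At a cut point all non-zero $\pi_J$ have the same sign, so $P\ne0$ there. By (\ref{two}),
\[
U(b)-U(a)=(b-a)\frac{\av{\pi(a)\pi(b)}}{P(a)P(b)} ,
\]
and each term on the right is non-negative.

(iii) In (\ref{jac}) let $g$ be the function given by the added row of $B$, and let $h=e^{\lambda x}$. We obtain
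\[
U(\lambda)-u=\frac{1}{P(\lambda)\,\tau_B}\sum_I\Delta_I(B)E_I\prod_{j\in I\setminus L}(\lambda-k_j).
\]
All non-zero terms on the right have the stated sign. The sum vanishes only if every term does.
\end{proof}

\section{Extreme Amplitudes}

We first construct the extremal wave, and then compare a general solution with it.

\subsection{O-type $n$-soliton}

Let $\kappa<\alpha_1<\beta_1<\dots<\alpha_n<\beta_n$, and put
\[
D(\lambda)=(\lambda-\kappa)\prod_{i=1}^n(\lambda-\alpha_i)(\lambda-\beta_i).
\]
For each of the $2^n$ choices $s=(s_1,\dots,s_n)$ with $s_i\in\{\alpha_i,\beta_i\}$, let
\[
w(s)=\prod_{i<l}(s_l-s_i)\prod_i|D'(s_i)|^{-1/2}.
\]
Define
\begin{equation}\label{Lam}
\Lambda=\frac{\sum_s w(s)\sum_i(\alpha_i+\beta_i-2s_i)}{\sum_s w(s)},\qquad
\Gamma(\lambda)=\frac{\sum_s w(s)\prod_i(\lambda-s_i)}{\sum_s w(s)} .
\end{equation}
For $n=0$ this means $\Lambda=0$ and $\Gamma=1$. For $n=1$ it gives $\Lambda=(\sqrt{\beta_1-\kappa}-\sqrt{\alpha_1-\kappa})^2$.

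Write $E(\lambda)=e^{\lambda x+\lambda^2y+\lambda^3t}$. The \emph{O-type $n$-soliton on the level $\kappa$} is the solution (\ref{sol}) with
\[
f_i=c_iE(\alpha_i)+d_iE(\beta_i),\qquad c_i,d_i>0,
\]
and with the added function $E(\kappa)$. We say that it is \emph{centred} at a point if there
\begin{equation}\label{cen}
c_iE(\alpha_i)\,|D'(\alpha_i)|^{1/2}=d_iE(\beta_i)\,|D'(\beta_i)|^{1/2},\qquad i=1,\dots,n .
\end{equation}

\begin{lemma}\label{cert}
The polynomial $\Gamma$ has one zero in each $(\alpha_i,\beta_i)$. There are numbers $g_i>0$ such that
\begin{equation}\label{pf}
\frac{\Gamma(\lambda)^2}{D(\lambda)}=\frac1{\lambda-\kappa}+\sum_i g_i\Big(\frac1{\lambda-\beta_i}-\frac1{\lambda-\alpha_i}\Big),
\qquad \sum_i g_i(\beta_i-\alpha_i)=\Lambda .
\end{equation}
The O-type $n$-soliton is centred at a point if and only if $P=\Gamma$ there.
\end{lemma}

\begin{proof}
For the O-type $n$-soliton, $\Wr(f,f_i)=0$ says that
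\begin{equation}\label{ker}
c_iE(\alpha_i)P(\alpha_i)+d_iE(\beta_i)P(\beta_i)=0 .
\end{equation}
The values of $P$ here are non-zero by Lemma \ref{herg}(ii). At a centre, $P=\Gamma$ by (\ref{tau}) and (\ref{PU}). Hence
\[
\Gamma(\alpha_i)|D'(\alpha_i)|^{-1/2}=-\Gamma(\beta_i)|D'(\beta_i)|^{-1/2}\ne0 .
\]
This locates the zeros of $\Gamma$. With (\ref{ker}), it also shows that $P=\Gamma$ implies (\ref{cen}).

Since $D'(\alpha_i)<0<D'(\beta_i)$, the residues of $\Gamma^2/D$ at $\beta_i$ and $\alpha_i$ are $g_i$ and $-g_i$ with $g_i>0$. The sum of all residues is $1$, so the residue at $\kappa$ is $1$. The formula for $\Lambda$ follows from the coefficient of $\lambda^{-2}$ at infinity.
\end{proof}

\subsection{General soliton}

Let $\Lambda_+$ be the number (\ref{Lam}) formed from $\kappa_+$ and the upper intervals. Let $\Lambda_-$ be the number (\ref{Lam}) formed from $-\kappa_-$ and the images of the lower intervals under $k\mapsto-k$.

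\begin{theorem}\label{main}
For every non-negative flag and all $x,y,t,\xi$,
\begin{equation}\label{range}
\kappa_--\Lambda_-\ \le\ u\ \le\ \kappa_++\Lambda_+ .
\end{equation}
For each fixed flag, these bounds are the infimum and the supremum of $u(0,0,0)$ over the phases.

The upper bound is attained at a point if and only if the following two conditions hold.
\begin{enumerate}
\item[(a)] The bases of $A$ are the sets $L\cup s$ and the bases of $B$ are the sets $L\cup\{q\}\cup s$, where $s$ consists of the index of one end point of each upper interval.
\item[(b)] The solution, which is then an O-type $n$-soliton on the level $\kappa_+$, is centred at that point.
\end{enumerate}
The mirror statement holds for the lower bound.
\end{theorem}

\begin{proof}
Replacing $k_j$ by $-k_{M+1-j}$ and reversing the order of the columns and phases preserves non-negative flags. It changes $u(x,y,t)$ into $-u(-x,y,-t)$. So it is enough to treat the upper bound. Write $\kappa=\kappa_+$ and $\Lambda=\Lambda_+$.

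\emph{The inequality.} Take a gap to the right of $\kappa$ that is not contained in an upper interval. The indices in $\{1,\dots,M\}$ to its right form a union of components other than $K\cup\{M+1\}$. Every basis of $C$ contains the same number of them. So the gap is a cut of both $A$ and $B$, with equal numbers on the right. In particular $\kappa$, $\alpha_i$ and $\beta_i$ are cut points, and Lemma \ref{herg} gives
\begin{equation}\label{three}
U(\kappa)\ge u,\qquad U(\beta_i)\ge U(\alpha_i),\qquad
z_l\in(-\infty,\kappa)\cup\bigcup_i(\alpha_i,\beta_i).
\end{equation}
The last set is exactly where $D<0$.

For any real numbers $h_i$ put
\[
H(z)=\frac1{z-\kappa}+\sum_i h_i\Big(\frac1{z-\beta_i}-\frac1{z-\alpha_i}\Big).
\]
By (\ref{rep}),
\begin{equation}\label{id}
U(\kappa)+\sum_ih_i\big[U(\beta_i)-U(\alpha_i)\big]
=\kappa+\sum_ih_i(\beta_i-\alpha_i)+\sum_l\rho_lH(z_l).
\end{equation}
Choose $h_i=g_i$. By Lemma \ref{cert}, this becomes
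\begin{equation}\label{defect}
\kappa+\Lambda-u=\big[U(\kappa)-u\big]+\sum_ig_i\big[U(\beta_i)-U(\alpha_i)\big]+\sum_l\rho_l\frac{\Gamma(z_l)^2}{|D(z_l)|}.
\end{equation}
Every term on the right is non-negative by (\ref{three}).

\emph{Equality.} At the centre of an O-type $n$-soliton, all terms on the right of (\ref{defect}) vanish, by Lemmas \ref{herg} and \ref{cert}. So $u=\kappa+\Lambda$ there.

Conversely, suppose that they all vanish. The last sum shows that every zero of $P$ is a zero of $\Gamma$, so $N-|L|\le n$. Every basis of $A$ meets each of the $n$ components that define the upper intervals, and these components are disjoint from $L$. Hence $N-|L|=n$ and $P=\Gamma$, and every basis consists of $L$ and one index from each of these components. By the middle sum and Lemma \ref{herg}(ii), that index is an end point. By the first term and Lemma \ref{herg}(iii), $q$ belongs to every basis of $B$. Then $B$ is spanned by $A$ and $e_q$, which proves (a).

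Because $C$ is block diagonal, the minors of $A$ and $B$ in (a) are constant multiples of one and the same product $\prod_i m_i(s_i)$, with positive $m_i$. The Vandermonde factors between $L$ and $s$ also form such a product. So $u$ is an O-type $n$-soliton, and $P=\Gamma$ gives (b).

\emph{Sharpness.} Let $a_i,b_i$ be the indices of $\alpha_i,\beta_i$. In the component containing them, choose two bases that differ by the exchange $a_i\leftrightarrow b_i$. In $K\cup\{M+1\}$, choose two bases that differ by the exchange $q\leftrightarrow M+1$. In every other component choose one basis. Let $I_0$ be the union of the common parts of these pairs and of the single bases, and let $Y=\{q,a_1,b_1,\dots,a_n,b_n\}$.

Add $R$ to $\xi_j$ for $j\in I_0$, and subtract $R$ from $\xi_j$ for $j\notin I_0\cup Y$. As $R\to\infty$, the surviving terms of $\tau_A$ and $\tau_B$ are those whose index sets lie between $I_0$ and $I_0\cup Y$. These sets are $I_0\cup s$ and $I_0\cup\{q\}\cup s$, respectively. By the factorization used above, $u$ tends to an O-type $n$-soliton on the level $\kappa$. The phases $\xi_{a_i}$ can be chosen to centre it at the origin. Then $u(0,0,0)\to\kappa+\Lambda$.
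\end{proof}

Thus the supremum is not affected by the solitons below the highest kink level, nor by anything inside an upper interval.

\section{Resonant Amplification}

We now compare the extreme height with the heights of single solitons. After that we estimate the slope and consider solutions with fixed phases.

\subsection{Sum of square roots}

\begin{theorem}\label{sqrt}
Let $\delta_i=\sqrt{\beta_i-\kappa}-\sqrt{\alpha_i-\kappa}$. Then
\[
\delta_1^2+\dots+\delta_n^2\ \le\ \Lambda\ \le\ (\delta_1+\dots+\delta_n)^2 ,
\]
and both inequalities are strict for $n\ge2$.
\end{theorem}

\begin{proof}
Since $\Lambda$ depends only on differences of the parameters, we may take $\kappa=0$.

For the lower bound, evaluate (\ref{pf}) at $z=\sqrt{\alpha_i\beta_i}$. The left side is non-positive, and the terms belonging to the other intervals are positive. Hence
\[
g_i(\beta_i-\alpha_i)\ge (z-\alpha_i)(\beta_i-z)/z=\delta_i^2,
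\]
strictly if $n\ge2$. Now sum over $i$.

For the upper bound, apply (\ref{id}) at the centre of the O-type $n$-soliton. It gives
\[
\Lambda=\sum_ih_i(\beta_i-\alpha_i)+\sum_l\rho_lH(z_l),\qquad z_l\in(\alpha_l,\beta_l).
\]
So it suffices to find $h_i$ for which $H\le0$ on these intervals and the first sum is small enough. Put
\[
r_i=\delta_1+\dots+\delta_i,\qquad T=r_n,\qquad
\sigma_i=\sqrt{\alpha_i}-r_{i-1}=\sqrt{\beta_i}-r_i,\qquad h_i=\frac{T}{2\sigma_i+T},
\]
with $r_0=0$. Then $0<\sigma_1<\dots<\sigma_n$. Let $\sigma(r)=\sigma_i$ for $r_{i-1}<r<r_i$. We have
\[
\sum_ih_i(\beta_i-\alpha_i)=\int_0^T\frac{2T(\sigma(r)+r)}{2\sigma(r)+T}\,dr
=T^2+T\int_0^T\frac{2r-T}{2\sigma(r)+T}\,dr\le T^2 .
\]
The inequality follows by pairing $r$ with $T-r$, since $\sigma$ is non-decreasing. It is strict for $n\ge2$.

It remains to show that $H(z)\le0$ for $z=\zeta^2\in(\alpha_i,\beta_i)$. Write $\zeta=\sigma_i+r_*$ with $r_{i-1}<r_*<r_i$. For $j\ne i$, the $j$-th term of $H(z)$ is
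\[
h_j\int_{\alpha_j}^{\beta_j}\frac{dk}{(z-k)^2}=\int_{r_{j-1}}^{r_j}\Phi(\sigma_j,r)\,dr,\qquad
\Phi(\sigma,r)=\frac{2T(\sigma+r)}{(2\sigma+T)\,(\zeta^2-(\sigma+r)^2)^2}.
\]
We claim that in this integral
\begin{equation}\label{slide}
\Phi(\sigma_j,r)\le\Phi(\sigma_i,r).
\end{equation}
If $j>i$, then $\sigma_j+r>\sigma_i+r>\zeta$. The claim follows because $p/(p^2-\zeta^2)^2$ decreases for $p>\zeta$.

If $j<i$, put $p=\sigma_j+r$, $S=\sigma_i+r$ and $d=S-p$, so that $r<p<S<\zeta$. Then (\ref{slide}) is equivalent to
\[
1+\frac{d\,(2r-T)}{S(2\sigma_j+T)}\le\Big(1+\frac{d\,(S+p)}{(\zeta-S)(\zeta+S)}\Big)^2 .
\]
This is clear when $2r\le T$. When $2r>T$, the left side is at most $1+d/S$. In that case $\zeta-S=r_*-r<T-r<p$, and so $\zeta+S<2(S+p)$. The right side is then at least $(1+d/(2p))^2\ge1+d/S$. This proves (\ref{slide}).

Replacing every $\sigma_j$ by $\sigma_i$ slides the intervals together into the single interval $[\alpha,\beta]=[\sigma_i^2,(\sigma_i+T)^2]$, and the terms of $H$ telescope. Since $h_i=(\sqrt\beta-\sqrt\alpha)/(\sqrt\beta+\sqrt\alpha)$, we obtain
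\[
H(z)\le\frac1z+h_i\Big(\frac1{z-\beta}-\frac1{z-\alpha}\Big)
=\frac{(z-\sqrt{\alpha\beta})^2}{z(z-\alpha)(z-\beta)}\le0 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] For every non-negative flag, $k_1\le u\le k_M$. If $u=k_M$ at a point, then $A$ has a single basis $J$ and $B$ has the single basis $J\cup\{M\}$.
\item[(b)] For the family (\ref{fam}) with $k_1>0$,
\[
0\le u\le A_{[1,M]}=(\sqrt{k_M}-\sqrt{k_1})^2 .
\]
If $u=A_{[1,M]}>0$ at a point, then $A$ has exactly two bases, $I\cup\{1\}$ and $I\cup\{M\}$.
\item[(c)] In case (b), assume that the sums $k_i+k_j$, $i<j$, are distinct. Then everywhere
\begin{equation}\label{miles}
\sqrt u\le\sum_{[i,j]}\sqrt{A_{[i,j]}},
\end{equation}
where the sum is over the asymptotic line solitons as $y\to+\infty$. The same holds for those as $y\to-\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $n\ge1$, Theorem \ref{sqrt} gives
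\[
\Lambda_+\le(\sqrt{\beta_n-\kappa_+}-\sqrt{\alpha_1-\kappa_+})^2<k_M-\kappa_+ ,
\]
and the first inequality is strict for $n\ge2$. Statements (a) and (b) now follow from Theorem \ref{main} and its case of equality.

For (c), recall the description of the asymptotic solitons \cite{bc}. For large $|y|$, as $x$ increases, the dominant basis changes by one exchange $i\to j$ at each $[i,j]$-soliton. It starts from the basis that minimizes $\sum_{j\in J} k_j$ and ends at the basis that maximizes this sum. By the greedy algorithm, these two bases have the least and the greatest possible number of parameters to the right of any given gap.

A gap inside an upper interval is not a cut, because the two end points can be exchanged. It is therefore contained in $[k_i,k_j]$ for some asymptotic $[i,j]$-soliton. Thus these intervals cover the upper intervals, and $\sum_i\delta_i\le\sum\sqrt{A_{[i,j]}}$.
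\end{proof}

In particular, $\nu$ asymptotic solitons of amplitude at most $A_0$ cannot produce a wave higher than $\nu^2A_0$. This constant is optimal. Take $f_1=E_1+\dots+E_{\nu+1}$ with equally spaced $\sqrt{k_j}$. As $y\to-\infty$ there are $\nu$ solitons of equal amplitude $A_0$, and as $y\to+\infty$ there is one of amplitude $\nu^2A_0$.

\subsection{Slopes}

The next result says that, at a given height, no interaction is steeper than the single wave formed from the two extreme parameters.

\begin{theorem}\label{slope}
For every non-negative flag,
\begin{equation}\label{s1}
|u_x|\le(u-k_1)(k_M-u).
\end{equation}
For the family (\ref{fam}),
\begin{equation}\label{s2}
u_x^2\le u^2\big[(k_1+k_M-u)^2-4k_1k_M\big].
\end{equation}
Equality holds identically in (\ref{s1}) for the $[1,M]$-kink, and in (\ref{s2}) for the $[1,M]$-line soliton.
\end{theorem}

\begin{proof}
We use the duality of KP-(II) solitons \cite{ck}. Let $\hat A$ span the orthogonal complement of $A$, with the signs of alternate columns reversed. Up to a common factor, $\Delta_{J^c}(\hat A)=\Delta_J(A)$, so $(\hat B,\hat A)$ is a non-negative flag. With the phases $\hat\xi_j=-\xi_j-\sum_{l\ne j}\ln|k_j-k_l|$, formula (\ref{tau}) gives
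\[
\tau_{\hat A}(-x,-y,-t)=\text{const}\cdot e^{-\sum_j\theta_j}\,\tau_A(x,y,t),
\]
and likewise for $B$. At the opposite point, the dual flag therefore has the same value of $u$, and $V_{\hat B}$ equals $V_B$. Duality also preserves the family (\ref{fam}) with $k_1>0$, which is characterized by a zero column of $A$ at the parameter $0$ whose unit vector lies in $B$. Hence the bounds for $V_A$ obtained below hold also for $V_B$.

The two unbounded gaps are cuts. By Lemma \ref{herg}, $k_1<z_l<k_M$ and $U(k_1)\le u\le U(k_M)$, that is,
\[
\sum_l\frac{\rho_l}{z_l-k_1}\le u-k_1,\qquad \sum_l\frac{\rho_l}{k_M-z_l}\le k_M-u .
\]
The Cauchy-Schwarz inequality gives
\[
\frac{(k_M-u)^2}{z_l-k_1}+\frac{(u-k_1)^2}{k_M-z_l}\ge k_M-k_1 .
\]
Multiplying by $\rho_l$ and summing, we find $0\le V_A\le(u-k_1)(k_M-u)$. The same holds for $V_B$, and (\ref{s1}) follows from $u_x=V_B-V_A$.

For $k_1=0$, (\ref{s2}) is the same as (\ref{s1}). Let $k_1>0$. Then $u=U(0)=\sum\rho_l/z_l$. We may assume that $u>0$, since otherwise $P=1$ and $u\equiv0$. The inequality $U(k_1)\le U(k_M)$ can be written as
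\[
\sum_l\frac{\rho_l}{z_l}\,\chi(z_l)\le1,\qquad
\chi(z)=\frac{z}{(z-k_1)(k_M-z)}=\frac1{k_M-k_1}\Big(\frac{k_1}{z-k_1}+\frac{k_M}{k_M-z}\Big).
\]
The function $\chi$ is convex on $(k_1,k_M)$. The mean of the $z_l$ with the weights $\rho_l/(uz_l)$ is $\bar z=V_A/u$. Jensen's inequality gives $u\chi(\bar z)\le1$, or
\[
\bar z^2-(k_1+k_M-u)\bar z+k_1k_M\le0 .
\]
So $V_A/u$ and $V_B/u$ both lie between the roots of this quadratic. Their difference is $u_x/u$, which proves (\ref{s2}).

For the kink, equality is immediate. For the line soliton, $V_A/u$ and $V_B/u$ are both roots of the quadratic. They differ except at the crest, where the two roots coincide.
\end{proof}

\subsection{Fixed phases}

Theorem \ref{main} allows all phases to vary, whereas a given solution moves only through the three variables $x,y,t$. For the family (\ref{fam}) with $M\ge2$, we can decide exactly when these suffice to approach the bound $A_{[1,M]}$. For $k_1=0$ this bound is the level $k_M$.

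Call a set $Z\subset\{2,\dots,M-1\}$ \emph{admissible} in the following cases, where empty segments are allowed:
\begin{itemize}
\item $k_1>0$, and $Z$ is an initial or a final segment of $\{2,\dots,M-1\}$;
\item $k_1=0$, and $Z$ is the union of an initial and a final segment.
\end{itemize}
Write $\rk Z$ for the rank of the corresponding columns of $A$.

\begin{theorem}\label{fixed}
Let $u$ belong to the family (\ref{fam}), with any fixed phases. Then $\sup_{\R^3}u=A_{[1,M]}$ if and only if some admissible $Z$ satisfies
\begin{equation}\label{rank}
\rk(Z\cup\{1\})=\rk(Z\cup\{M\})=\rk(Z\cup\{1,M\})=\rk Z+1 .
\end{equation}
\end{theorem}

\begin{proof}
To a point $(x,y,t)$ attach the polynomial $\omega(k)=xk+yk^2+tk^3$, and give a basis $J$ the weight $\sum_{j\in J}\omega(k_j)$. Adding a constant to $\omega$ does not change the comparison of bases. The heaviest bases are exactly those produced by the greedy algorithm \cite[Chapter 1]{ox}.

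Suppose (\ref{rank}) holds and $k_1>0$. Take $\omega=(k-k_1)(k_M-k)\ell(k)$ with $\deg\ell\le1$. Choose $\ell$ positive at the parameters in $Z$ and negative at the other inner parameters, and so that the inner values of $\omega$ are distinct. By (\ref{rank}), there are exactly two heaviest bases, $I\cup\{1\}$ and $I\cup\{M\}$. Far along the ray given by the positive multiples of $\omega$, the solution converges, as a function of $x$, to the $[1,M]$-line soliton. So the supremum is $A_{[1,M]}$.

If $k_1=0$, take $\omega=(k_M-k)Q(k)$ with $\deg Q\le2$. Choose $Q$ positive on $Z\cup\{1\}$ and negative at the other inner parameters, and so that all values of $\omega$ are distinct. The heaviest basis of $A$ is $I\cup\{1\}$, and the heaviest one avoiding $1$ is $I\cup\{M\}$. Hence $u\to k_M$ along the ray.

Conversely, let $u(X_\nu)\to A_{[1,M]}$, and let $\omega_\nu$ be the polynomial attached to the point $X_\nu$. The number $u(X_\nu)$ is the value at the origin, with zero phases, for the flag whose $j$-th column has been multiplied by $E_j(X_\nu)$. The non-negative flags form a compact set, on which this value is continuous. So a subsequence converges to a flag at which the bound is attained. The bases of the limit are those whose weights stay within a bounded distance of the maximum. All other weights fall behind by amounts that tend to infinity.

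Let $k_1>0$. The limit belongs to the family (\ref{fam}), and by Corollary \ref{cor}(b) its bases are $I\cup\{1\}$ and $I\cup\{M\}$. After a bounded change of $x_\nu$ we have $\omega_\nu(k_1)=\omega_\nu(k_M)=c$. For large $\nu$, these two sets are then the only heaviest bases. Put $Z=\{j:\omega_\nu(k_j)>c\}$. Since $\omega_\nu-c=(k-k_1)(k_M-k)\ell(k)$, the set $Z$ is admissible. By the greedy algorithm, $I\cap Z$ spans the columns in $Z$, and each of the columns $1$ and $M$ is independent of them. If these two columns raised the rank by two, some heaviest basis would contain both. This proves (\ref{rank}).

Let $k_1=0$. By Corollary \ref{cor}(a), for large $\nu$ the matrices $A$ and $B$ have unique heaviest bases $J$ and $J\cup\{M\}$. Perturb $\omega_\nu$ slightly so that its values are distinct. The bases of $B$ are the sets $\{1\}\cup J'$, where $J'$ is a basis of $A$ avoiding $1$. So $J=I\cup\{1\}$, the heaviest basis avoiding $1$ is $I\cup\{M\}$, and $\omega_\nu(k_1)>\omega_\nu(k_M)$.

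Put $Z=\{j\ne1:\omega_\nu(k_j)>\omega_\nu(k_M)\}$. Since $\omega_\nu-\omega_\nu(k_M)=(k_M-k)Q(k)$ with $Q(k_1)>0$, this set is admissible. Apply the greedy algorithm with and without column $1$. It shows that $I\cap Z$ spans $Z$, that $(I\cap Z)\cup\{1\}$ spans $Z\cup\{1,M\}$, and that $(I\cap Z)\cup\{M\}$ is independent. This is (\ref{rank}).
\end{proof}

The two suprema can differ. For
\[
A=\begin{bmatrix}1&1&0&-1&-1\\0&0&1&1&1\end{bmatrix}
\]
all columns lie in one component, so the supremum over the phases is $A_{[1,5]}$. But (\ref{rank}) holds only for $Z=\{3\}$, which is not admissible. Each individual solution therefore stays a positive distance below $A_{[1,5]}$ for all time.

\section{X-type Solitons}

We specialize the results to the crossings studied in \cite{c1,c2}, and then give an example outside the family (\ref{fam}).

\subsection{O-type soliton}

Let $f_1=E_1+aE_2$ and $f_2=E_3+bE_4$, with $a,b>0$. For $k_1>0$ the upper intervals are $[k_1,k_2]$ and $[k_3,k_4]$. Put
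\[
\Delta_O=\frac{(k_4-k_1)(k_3-k_2)}{(k_4-k_2)(k_3-k_1)} .
\]
The weights in (\ref{Lam}) for $s=(k_1,k_3)$, $(k_2,k_4)$, $(k_1,k_4)$, $(k_2,k_3)$ are proportional to
\[
w_1=\sqrt{k_2k_4},\quad w_2=\sqrt{k_1k_3},\quad w_3=\sqrt{\Delta_Ok_2k_3},\quad w_4=\sqrt{\Delta_Ok_1k_4}.
\]
Hence
\[
\Lambda=\frac{(k_2-k_1)(w_1-w_2+w_3-w_4)+(k_4-k_3)(w_1-w_2-w_3+w_4)}{w_1+w_2+w_3+w_4}.
\]
This is the central value computed in \cite{c1}. At each time, the linear system (\ref{cen}) has exactly one solution $(x,y)$. By Theorem \ref{main}, $\Lambda$ is the global maximum, and it is reached only at that point.

Theorem \ref{sqrt} gives
\[
A_{[1,2]}+A_{[3,4]}<\max u<\big(\sqrt{A_{[1,2]}}+\sqrt{A_{[3,4]}}\big)^2 .
\]
The upper bound improves the estimate $\frac{w_1-w_2}{w_1+w_2}(k_2-k_1+k_4-k_3)$ of \cite{c1}. To see this, choose an interval $[\alpha,\beta]$ with the same integrals of $1$ and $1/k$ as the set $\Omega=[k_1,k_2]\cup[k_3,k_4]$. The estimate of \cite{c1} is then $(\sqrt\beta-\sqrt\alpha)^2$. The function $(\sqrt k-\sqrt\alpha)(\sqrt\beta-\sqrt k)/k$ is positive exactly on $(\alpha,\beta)$, so its integral over $\Omega$ is smaller than its integral over $[\alpha,\beta]$. This says that $\sqrt{A_{[1,2]}}+\sqrt{A_{[3,4]}}<\sqrt\beta-\sqrt\alpha$.

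For $k_1=0$ we have $K=\{1,2\}$, and the only upper interval is $[k_3,k_4]$. Therefore
\[
0<u<k_2+\big(\sqrt{k_4-k_2}-\sqrt{k_3-k_2}\big)^2 .
\]
The right side is the kink-soliton amplitude obtained in \cite{c1}. It is never attained. It is approached along the $[3,4]$-soliton, far inside the plateau of level $k_2$.

\subsection{P-type soliton}

Let $f_1=E_1-bE_4$ and $f_2=E_2+aE_3$. The components of $A$ are $\{1,4\}$ and $\{2,3\}$, and the second is nested in the first. Hence
\[
0<u<A_{[1,4]}
\]
at every point, both for $k_1>0$ and for the kink case $k_1=0$. The upper bound stated in \cite{c1}, for the centre only, is $A_{[1,4]}+A_{[2,3]}$. Our bound is the supremum for any fixed phases, because (\ref{rank}) holds with $Z=\emptyset$.

The same conclusion holds for the T-type and Mach-type solitons of \cite{c2}. Their columns form one component, so (\ref{rank}) holds with $Z=\{2\}$ or $Z=\{3\}$.

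\subsection{Kink crossed by a bright and a dark soliton}

Let $f_1=E_1+E_2$ and $f_2=E_5+E_6$, and let the added function be $-(E_3+E_4)$. Then $K=\{3,4\}$, with the lower interval $[k_1,k_2]$ and the upper interval $[k_5,k_6]$. Theorem \ref{main} gives the exact range over the phases:
\[
k_3-\big(\sqrt{k_3-k_1}-\sqrt{k_3-k_2}\big)^2<u<k_4+\big(\sqrt{k_6-k_4}-\sqrt{k_5-k_4}\big)^2 .
\]

\section{Concluding Remarks}

We have found the exact range of the Wronskian solitons of MKP-(II) that are non-singular for all phases. The proof rests on the identity (\ref{defect}), which writes the distance from the extreme value as a sum of non-negative terms. It leads to the square-root law (\ref{miles}) and to the criterion of Theorem \ref{fixed}, and the same Herglotz function gives the sharp slope estimates.

Several features have no counterpart for the KP-(II) solitons, which are non-negative and decay as $x\to\pm\infty$. The range is two-sided, and each end is measured from a kink level. The amplitude of a soliton depends on the level on which it travels. Kinks also have a weaker admissibility condition than line solitons in Theorem \ref{fixed}.

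Two questions remain open here. We have not determined the supremum over $\R^3$ of a general solution with fixed phases when (\ref{rank}) fails. We have also not treated the periodic backgrounds of \cite{hh}, where the Jacobi identity is still available but the function (\ref{pf}) would need an elliptic replacement.

\end{document}
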